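\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ir}{\mathbb{I}}
\newcommand{\Jr}{\mathbb{J}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\w}{\wedge}
\newcommand{\iy}{\infty}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\title{A short proof and the exact range of a moderate deviation limit
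for a controlled queue with finite buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiclass single-server queue with finite buffers and a risk-sensitive cost on
$[0,T]$ is considered in the moderate deviation heavy traffic regime. A theorem of
Atar and Cohen states that, for all large $T$, the optimal cost converges to the
value of a differential game. We give a short proof. The lower bound comes from a
pathwise inequality that is linear in the noise, and the upper bound from one drift
estimate and the chain rule. The proof also shows that the statement needs a
condition on the parameters. We establish it, with an explicit horizon, whenever it
is true. In the remaining cases we show that it fails for every $T$ and is
recovered as $T\to\iy$.
\end{abstract}

\section{Introduction}

This paper concerns a limit theorem of Atar and Cohen \cite{AC}. It belongs to a
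line of work, begun in \cite{AB}, on queueing control problems (QCPs) in the
moderate deviation (MD) heavy traffic regime. One server is shared by several
classes, each with a finite buffer. A controller divides the server's effort, may
turn arrivals away, and pays a risk-sensitive cost for holding and rejecting
customers during $[0,T]$. Theorem 2.1 of \cite{AC} asserts that, once $T$ is large
enough, the optimal cost of the $n$th system tends to the value $V(x)$ of a
one-dimensional differential game (DG), where $x$ is the initial workload.

Our purpose is to give a short proof. It turns out that the assertion is true in
one range of the parameters, called case (A) below, and false outside it. We prove
it as stated throughout case (A). Outside that case we disprove it, and show that
the limit is $V(x)$ if $T\to\iy$ is taken after $n\to\iy$.

The MD control problems of \cite{AB}, \cite{B} and \cite{AS} have infinite buffers,
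and there the workload can be minimized path by path. Rejections destroy this
property. The resulting DG was solved in \cite{ACgame} through viscosity solutions
of a free boundary problem; its optimal strategy rejects at a level $\beta_0$. The
policy that implements this strategy in the queue is due to Atar and Shifrin
\cite{ASh}, who worked at the diffusion scale. We owe to \cite{ACgame}, \cite{AC}
and \cite{ASh} the formula for $V$, the two-phase play of the maximizer and the
policy. No result of these papers is assumed here, and the formula for $V$ is
derived again along the way. The results we quote are the MD principle for random
walks and the existence of reflection on an interval.

The lower bound rests on the following observation. Write the workload as
$\ph=x+yt+\xi+\zeta-\vr$, where $\xi$ is noise, $\zeta$ is idleness and $\vr$
counts rejections, which cost $r$ per unit. For any measure $\nu$ on $[0,T]$ of
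mass at most $r$,
\[
r\vr(T)\ge\int\big(x+yt+\xi(t)-\ph(t)\big)\,\nu(dt).
\]
The holding cost is convex, so it lies above its tangents. For a suitable $\nu$ the
terms in $\ph$ cancel, and the cost of every control is bounded below by an affine
function of $\xi$. This is the multiplier argument of convex optimal control
\cite{Man}. In case (A) the measure is deterministic, and it only remains to
compute a moment generating function. In general $\nu$ is shifted by a stopping
time, and Cram\'er's exponential martingale does the same work. This replaces the
time discretization and the conditional estimates for renewal processes in
\cite{AC}.

For the upper bound, a queue that has priority, or a workload above the rejection
level, is pushed down at a speed that tends to infinity. A single estimate of this
effect, used three times, confines the workload, limits buffer overflows and
identifies the holding cost. It replaces the case analysis along the minimizing
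curve in \cite{AC}. The chain rule then bounds the total cost.

The argument allows the rejection level to move with time, and this reveals the
exceptional cases. One of them is simply $V(x)=\iy$, which \cite{ACgame} excludes
by assumption. In the other, $V(x)$ is finite and $x>\beta_0$, but smooth fit fails
at $\beta_0$. A level that starts slightly above $\beta_0$ and rises exponentially
then costs strictly less than $V(x)$ on any finite horizon. The discrepancy can be
traced in the proof of Lemma 4.2 of \cite{AC}: the horizon $T_1$ chosen there
diverges as a parameter $\Delta$ tends to zero, and $\Delta$ is eventually sent to
zero.

The paper is organized as follows. Section \ref{s2} describes the model and states
the main result. Section \ref{s3} proves two deterministic inequalities and uses
them to solve the DG. Section \ref{s4} applies the first to bound the QCP from
below. Section \ref{s5} applies the second to a policy and completes the proof. A
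moment estimate is left to the Appendix.

\medskip
We write RCLL for right-continuous with left limits, and $\TV(g;J)$ for the total
variation of $g$ on an interval $J$. The letter $C$ denotes finite constants that
do not depend on $n$ and may change from line to line.

\section{Model and results}\label{s2}

\subsection{Model description}

The model is that of \cite{AC}. There are $I$ classes and $2I$ \emph{streams}
$j=(i,k)$, where $i$ is a class, $k=1$ refers to arrivals and $k=2$ to services.
Stream $j$ is an i.i.d.\ sequence $\eta_j(1),\eta_j(2),\dots$ of positive random
variables with mean $1$ and variance $\sigma_j^2\in(0,\iy)$. The streams are
independent. The following is assumed throughout.

\begin{assumption}\label{a}
There is $u_0>0$ such that $\E e^{u_0\eta_j(1)}<\iy$ for all $j$.
\end{assumption}

In the $n$th system, $A^n_i$ and $S^n_i$ are the renewal processes with
interrenewal times $\eta_{i,1}(l)/\la^n_i$ and $\eta_{i,2}(l)/\mu^n_i$. A sequence
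$b_n\to\iy$ is given, with $\ka:=\sqrt n/b_n\to\iy$, and
\[
\frac{\la^n_i-n\la_i}{b_n\sqrt n}\to\tilde\la_i\in\R,\qquad
\frac{\mu^n_i-n\mu_i}{b_n\sqrt n}\to\tilde\mu_i\in\R.
\]
Here $\la_i,\mu_i>0$, and the numbers $\rho_i=\la_i/\mu_i$ sum to $1$.

A control is an RCLL process $U^n=(B^n,R^n)$. The fraction of effort given to
class $i$ is $B^n_i\ge0$, with $\sum_iB^n_i\le1$, and $R^n_i$ counts the rejected
class-$i$ customers. Put $N^n_{i,1}=A^n_i$ and
$N^n_{i,2}(t)=S^n_i(\int_0^tB^n_i\,du)$. The queue lengths are
\begin{equation}\label{bal0}
X^n_i=X^n_i(0)+N^n_{i,1}-N^n_{i,2}-R^n_i.
\end{equation}
Let $\tilde X^n=X^n/(b_n\sqrt n)$ and $\tilde R^n=R^n/(b_n\sqrt n)$. The initial
states are deterministic and $\tilde X^n(0)\to\bar x$. A control is
\emph{admissible} if it is adapted to the filtration generated by $N^n$, if
$B^n_i=0$ whenever $X^n_i=0$, and if $\tilde X^n$ stays in
$\calX=\prod_i[0,D_i]$, where the $D_i>0$ are fixed.

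Given $\bar h=(h_i)$ and $\bar r=(r_i)$ in $(0,\iy)^I$, set
\[
H^n_t=\int_0^t\bar h\cdot\tilde X^n\,du+\bar r\cdot\tilde R^n(t),\qquad
J^n(T,U^n)=\frac1{b_n^2}\log\E\int_0^Te^{b_n^2H^n_t}dt.
\]
The value $V^n(T)$ is the infimum of $J^n(T,U^n)$ over admissible controls. Since
$H^n$ is nondecreasing,
\begin{equation}\label{sand}
\del\,e^{b_n^2H^n_{T-\del}}\le\int_0^Te^{b_n^2H^n_t}dt\le Te^{b_n^2H^n_T},
\qquad 0<\del<T.
\end{equation}

For $j=(i,k)$ write $\la_j=\la_i$. Let $\Sigma^n_j$ be the polygonal line with
\[
\Sigma^n_j\Big(\frac m{\la_jn}\Big)=\frac1{b_n\sqrt n}\sum_{l=1}^m(\eta_j(l)-1),
\qquad m=0,1,2,\dots
\]
The classical MD principle for random walks, applied to these independent walks,
reads as follows.

\begin{proposition}[\cite{Mog}, \cite{BM}]\label{mdp}
For every $T$, the sequence $\Sigma^n=(\Sigma^n_j)$ is exponentially tight and
satisfies the large deviation principle with speed $b_n^2$ in
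$C([0,T+1],\R^{2I})$, with the uniform norm. The rate function has compact level
sets. It equals
\[
\Jr(\psi)=\sum_j\frac1{2\la_j\sigma_j^2}\int_0^{T+1}\dot\psi_j^2\,dt
\]
if $\psi$ is absolutely continuous and $\psi(0)=0$, and is infinite otherwise.
\end{proposition}

\subsection{The differential game and main result}

Let $\theta_i=1/\mu_i$, and for $j=(i,k)$ let $\vartheta_j=(-1)^k\theta_i$. Put
\[
x=\theta\cdot\bar x,\qquad D=\sum_i\theta_iD_i,\qquad
y=\sum_i\theta_i(\tilde\la_i-\rho_i\tilde\mu_i),
\]
\begin{equation}\label{s}
\frac1{s_k}=2\sum_i\la_i\theta_i^2\sigma_{i,k}^2,\qquad
\frac1s=\frac1{s_1}+\frac1{s_2}=2\sum_j\la_j\vartheta_j^2\sigma_j^2.
\end{equation}
The least costs of holding and of rejecting work are
\[
h(w)=\min\{\bar h\cdot z:z\in\calX,\ \theta\cdot z=w\},\qquad
r=\min_ir_i\mu_i=r_{i^*}\mu_{i^*}.
\]
Label the classes so that $h_1\mu_1\ge\dots\ge h_I\mu_I$. Filling the cheapest
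buffers first gives $h(w)=\bar h\cdot\gamma(w)$ for $w\in[0,D]$, where
\[
\gamma_i(w)=D_i\w\mu_i\Big(w-\sum_{k>i}\theta_kD_k\Big)^+.
\]
Thus $h$ is convex and piecewise linear, $h(0)=0$, and its slopes lie in
$[h_I\mu_I,h_1\mu_1]$. Set $T_0=r/(h_I\mu_I)$.

A \emph{trajectory} is a quadruple $(\ph,\xi,\zeta,\vr)$ of RCLL functions, with
$\zeta$ and $\vr$ nonnegative and nondecreasing, such that
\begin{equation}\label{dyn}
\ph(t)=x+yt+\xi(t)+\zeta(t)-\vr(t)\in[0,D],\qquad t\ge0.
\end{equation}
In the DG, the maximizer picks a time $T$ and a continuous path
$\psi=(\psi^1,\psi^2)$ with $\psi(0)=0$. The minimizer picks a \emph{strategy}.
This is a measurable map $\psi\mapsto(\zeta,\vr)$ that yields a trajectory with
$\xi=\psi^1-\psi^2$, and whose output on any $[0,t]$ depends only on
$\psi|_{[0,t]}$. The value is
\[
V(x)=\inf_{\rm strategies}\ \sup_{\psi,T}
\Big[\int_0^Th(\ph)\,dt+r\vr(T)-\Ir(T,\psi)\Big],
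\]
where $\Ir(T,\psi)=\int_0^T[s_1(\dot\psi^1)^2+s_2(\dot\psi^2)^2]dt$ if $\psi$ is
absolutely continuous on $[0,T]$, and $\Ir(T,\psi)=\iy$ otherwise.

Let $Q(p)=yp+p^2/(4s)$. Suppose that $Q(r)\le0$, that is, $-y\ge r/(4s)$. Define
\[
\beta_0=\max\{w\in[0,D]:Q(r)+h(w)\le0\},\qquad
\bar w=\max\{w\in[0,D]:h(w)\le sy^2\}.
\]
For $w\in[0,\bar w]$, the smaller root of $Q(p)+h(w)=0$ is
\[
\pi(w)=2s\Big(-y-\sqrt{y^2-h(w)/s}\Big).
\]
It is continuous and strictly increasing, with $\pi(0)=0$ and $\pi\le-2sy$. If
$w\le\beta_0$, then $r$ lies between the two roots, so $w\le\bar w$ and
$\pi(w)\le r$. If $\beta_0<D$, then $r$ is a root at $w=\beta_0$, and it equals
$\pi(\beta_0)$ exactly when $-y\ge r/(2s)$. Put
\begin{equation}\label{v}
v(x)=\int_0^{x\w\beta_0}\pi(w)\,dw+r(x-\beta_0)^+.
\end{equation}
If $Q(r)>0$, put $v(x)=\iy$. Proposition \ref{game} will show that $V(x)=v(x)$.
Exactly one of the following cases occurs:
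\begin{itemize}
\item[(A)] $-y\ge r/(2s)$; or $r/(4s)\le-y<r/(2s)$ and $x\le\beta_0$.
\item[(B)] $r/(4s)\le-y<r/(2s)$ and $x>\beta_0$.
\item[(C)] $-y<r/(4s)$.
\end{itemize}

\begin{theorem}\label{main}
Let $T>T_0$. In case {\rm(A)},
\[
\lim_{n\to\iy}V^n(T)=V(x).
\]
In case {\rm(B)} there are $c_1,c_2>0$, not depending on $T$, such that
\[
V(x)-rDe^{1-T/T_0}\le\liminf_nV^n(T)\le\limsup_nV^n(T)\le V(x)-c_1e^{-c_2T}.
\]
In case {\rm(C)}, $V(x)=\iy$ and
\[
(T-T_0)Q(r)-rD\le\liminf_nV^n(T)\le\limsup_nV^n(T)<\iy.
\]
In every case, $\liminf_nV^n(T)$ and $\limsup_nV^n(T)$ tend to $V(x)$ as
$T\to\iy$.
\end{theorem}

Thus the conclusion of \cite[Theorem 2.1]{AC} holds if and only if (A) does. In
cases (B) and (C) we do not claim that $V^n(T)$ converges for fixed $T$.

For an instance of (B), take one class with exponential times,
$\la_1=\mu_1=h_1=1$, $r=2$, $y=-3$ and $x=D=3$. Then $s=1/4$, $\beta_0=2$ and
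$V(x)=17/6$, while the proof gives $\limsup_nV^n(T)\le17/6-e^{-2T}/8$ for every
$T$.

\subsection{The workload process}

Fix admissible controls $U^n$. The function
$u\mapsto\la_jnu+b_n\sqrt n\,\Sigma^n_j(u)$ interpolates the partial sums of
$\eta_j$. It is continuous, strictly increasing and, after a null set is discarded,
unbounded. Let $\Theta^n_j(t)$ be the point where it equals $\la^n_it$ if
$j=(i,1)$, and $\mu^n_i\int_0^tB^n_i\,du$ if $j=(i,2)$. Then $\Theta^n_j$ is
nondecreasing and $N^n_j=\lfloor\la_jn\Theta^n_j\rfloor$.

Put $M^n_j=\Sigma^n_j\circ\Theta^n_j$, $\theta^n_i=n/\mu^n_i$ and
$y^n_i=(\la^n_i-\rho_i\mu^n_i)/(b_n\sqrt n)$, so that $\theta^n\to\theta$ and
$\theta^n\cdot y^n\to y$. Up to errors of at most $1/(b_n\sqrt n)$,
\begin{align}
\frac{A^n_i(t)}{b_n\sqrt n}&=\frac{\la^n_i}n\,\ka t-M^n_{i,1}(t),\label{arr}\\
\tilde X^n_i(t)&=\tilde X^n_i(0)+y^n_it+M^n_{i,2}(t)-M^n_{i,1}(t)
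+\frac{\ka}{\theta^n_i}\int_0^t(\rho_i-B^n_i)\,du-\tilde R^n_i(t).\label{bal}
\end{align}
The workload, the rejected work and the idleness are
\[
\ph^n=\theta\cdot\tilde X^n,\qquad\vr^n=\theta\cdot\tilde R^n,\qquad
\zeta^n(t)=\ka\int_0^t\Big(1-\sum_iB^n_i\Big)du.
\]
Define $\xi^n$ by \eqref{dyn}, so that $(\ph^n,\xi^n,\zeta^n,\vr^n)$ is a
trajectory.

Fix $T$. A sequence of sample points $\omega_n$, indexed by an infinite set of
integers, is \emph{regular with limit $\psi$} if $H^n_T(\omega_n)$ is bounded and
$\Sigma^n(\omega_n)\to\psi$ uniformly on $[0,T+1]$.

\begin{lemma}\label{reg}
Along such a sequence, $\Theta^n_j(t)\to t$, $M^n_j\to\psi_j$ and
$\xi^n\to\vartheta\cdot\psi$, uniformly on $[0,T]$.
\end{lemma}

\hd{Proof:} The increasing function $u+\Sigma^n_{i,1}(u)/(\la_i\ka)$ tends to $u$
uniformly on $[0,T+1]$, and equals $\la^n_it/(\la_in)$ at $u=\Theta^n_{i,1}(t)$.
Hence $\Theta^n_{i,1}(t)\to t$. Since $\tilde X^n$ and $\tilde R^n$ are bounded,
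\eqref{bal0} gives $N^n_{i,1}-N^n_{i,2}=o(n)$, so $\Theta^n_{i,2}(t)\to t$ as well.
Therefore $M^n_j\to\psi_j$. For the last claim, multiply \eqref{bal} by
$\theta^n_i$, sum over $i$, and note that
$(\theta^n-\theta)\cdot(\tilde X^n+\tilde R^n)\to0$. \qed

\section{Two inequalities for the game}\label{s3}

The first inequality holds for every trajectory. Fix $T\ge T_0$ and let
$\del_T=De^{1-T/T_0}$. Define a time $\tau=\tau[\ph]$ and a number
$\underline v(T)$ by
\[
\begin{array}{lll}
\text{(A)}&\tau=0,&\underline v(T)=v(x);\\[2pt]
\text{(B)}&\tau=\inf\{t\ge0:\ph(t)\le\beta_0+\del_Te^{t/T_0}\},\quad
&\underline v(T)=v(x)-r\del_T;\\[2pt]
\text{(C)}&\tau=T-T_0,&\underline v(T)=(T-T_0)Q(r)-rD.
\end{array}
\]
Since $\ph\le D$, we always have $\tau\le T-T_0$. By right-continuity,
$\ph|_{[0,t]}$ determines whether $\tau\le t$. For a finite measure $\nu$ on
$[0,T_0]$ and $\tau\ge0$, put
\[
p_\tau(t)=\nu\{u:\tau+u\ge t\},\qquad
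\Lambda(\xi,\tau)=\int\xi(\tau+u)\,\nu(du)-\frac1{4s}\int_0^\iy p_\tau^2\,dt.
\]
The function $p_\tau$ is nonincreasing. It equals the total mass of $\nu$ on
$[0,\tau]$ and vanishes after $\tau+T_0$. If $\xi$ is absolutely continuous and
$\xi(0)=0$, Fubini's theorem gives
\begin{equation}\label{fub}
\int\xi(\tau+u)\,\nu(du)=\int_0^\iy p_\tau\dot\xi\,dt.
\end{equation}

\begin{lemma}\label{low}
There is a measure $\nu$ on $[0,T_0]$, of mass at most $r$, such that every
trajectory satisfies
\[
\int_0^Th(\ph)\,dt+r\vr(T)\ge\underline v(T)+\Lambda(\xi,\tau[\ph]).
\]
\end{lemma}

\hd{Proof:} For $t\le T$ we have $\vr(T)\ge x+yt+\xi(t)-\ph(t)$. Put $t=\tau+u$ and
integrate against $\nu$. As $\int(\tau+u)\,\nu(du)=\int p_\tau\,dt$, it suffices to
find $\nu$ such that
\begin{equation}\label{goal}
\int_0^T[h(\ph)+Q(p_\tau)]\,dt+\int[x-\ph(\tau+u)]\,\nu(du)\ge\underline v(T).
\end{equation}
In case (C), an atom of mass $r$ at $0$ will do.

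In the other cases let $w=x\w\beta_0$. Let $q$ decrease from $q(0)=\pi(w)$
according to $\dot q=-h'(\phi)$, where $\phi=\pi^{-1}(q)$, until it reaches $0$ at
a time $t_0$. Because $h'\circ\pi^{-1}$ is a step function bounded below by
$r/T_0$, there is a piecewise linear solution, and $t_0\le T_0$. Let
$\nu_0(du)=-\dot q(u)\,du$ on $[0,t_0]$. For $f=\ph(\tau+\cdot)$, convexity gives
\[
h(f)+Q(q)=h(f)-h(\phi)\ge-\dot q\,(f-\phi)\quad\text{a.e.}
\]
Hence
\begin{align}
\int_0^{t_0}[h(f)+Q(q)]\,du+\int(x-f)\,d\nu_0&\ge\int(x-\phi)\,d\nu_0
=\int_0^{\pi(w)}\big(x-\pi^{-1}(z)\big)dz\notag\\
&=v(w)+\pi(w)(x-w).\label{tan}
\end{align}
In case (A) either $w=x$ or $\pi(w)=r$, so the right side is $v(x)$. Take
$\nu=\nu_0$. Then $p_0=q$ on $[0,t_0]$, and afterwards $h(\ph)+Q(0)\ge0$. This
proves \eqref{goal}.

In case (B), add to $\nu_0$ an atom of mass $r-\pi(\beta_0)$ at $0$. Then
$p_\tau=r$ on $[0,\tau]$, and $Q(r)=-h(\beta_0)$. By the definition of $\tau$,
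\begin{align*}
\int_0^\tau[h(\ph)+Q(r)]\,dt&\ge\frac r{T_0}\int_0^\tau\del_Te^{t/T_0}dt
=r\del_T(e^{\tau/T_0}-1),\\
(r-\pi(\beta_0))(x-\ph(\tau))&\ge(r-\pi(\beta_0))(x-\beta_0)-r\del_Te^{\tau/T_0}.
\end{align*}
Adding these two inequalities to \eqref{tan} gives \eqref{goal}. \qed

The second inequality concerns rejection at a level that may move. Let $Q(r)\le0$
and $T>0$. A \emph{barrier} is a nondecreasing $C^1$ function
$\beta:[0,T]\to(0,\bar w]$ with $\pi(\beta(T))\le r$. Put
\begin{align*}
e_\beta&=\big[Q(r)+h(\beta)-(r-\pi(\beta))\dot\beta\big]^+,\\
\overline v(T,\beta)&=\int_0^{x\w\beta(0)}\pi(w)\,dw+r(x-\beta(0))^+
+\int_0^Te_\beta\,dt.
\end{align*}
A constant $\beta\in(0,\beta_0]$ is a barrier, and for it $e_\beta=0$.

\begin{lemma}\label{up}
For every barrier $\beta$ and $\del\in(0,\beta(0))$ there is a nonnegative $C^1$
function $F(t,w)$ on $[0,T]\times\R$ such that $0\le F_w\le r$, $F_w(t,0)=0$,
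$F_w(t,w)=r$ for $w\ge\beta(t)$, and
\begin{gather}
F_t+Q(F_w)+h(w)\le e_\beta(t)\qquad\text{for }0\le w\le\beta(t),\label{hj}\\
F(0,x)+\int_0^Te_\beta\,dt\le\overline v(T,\beta)+r\del.\label{init}
\end{gather}
\end{lemma}

\hd{Proof:} Restrict $\pi$ to $[0,\beta(T)]$ and extend it continuously by
constants. Let $\chi_0$ be smooth and nondecreasing, equal to $0$ on $(-\iy,-\del]$
and to $1$ on $[0,\iy)$. Set
\[
F(t,w)=\int_0^w\big[\pi(z)+(r-\pi(z))\chi_0(z-\beta(t))\big]dz.
\]
Only \eqref{hj} is not immediate. Let $0\le w\le\beta(t)$ and
$\chi=\chi_0(w-\beta(t))$. Since $F_w=(1-\chi)\pi(w)+\chi r$ and $Q$ is convex,
\[
Q(F_w)+h(w)\le\chi\,[Q(r)+h(w)]\le\chi\,[Q(r)+h(\beta)].
\]
Since $\pi$ is nondecreasing and $\dot\beta\ge0$,
\[
F_t=-\dot\beta\int_0^w(r-\pi(z))\chi_0'(z-\beta)\,dz
\le-\chi\,(r-\pi(\beta))\dot\beta.
\]
The sum is at most $e_\beta$. \qed

We use $F$ as follows. Let $f=x+yt+g+\zeta-\vr$ be real valued, where $g$ is
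absolutely continuous, $\zeta$ is continuous, $g(0)=\zeta(0)=0$, and $\zeta,\vr$
are nonnegative and nondecreasing. Apply the chain rule to $F(t,f(t))$, and use
$F\ge0$ and $p(y+\dot g)\le Q(p)+s\dot g^2$. This gives
\begin{equation}\label{chain}
\int_{[0,T]}F_w\,d\vr\le F(0,x)+\int_0^TF_w\,d\zeta
+\int_0^T[F_t+Q(F_w)]\,dt+s\int_0^T\dot g^2\,dt.
\end{equation}
The derivatives are evaluated at $(t,f(t))$. At a jump of $\vr$, including one at
time $0$, $F_w$ is averaged over the interval that $f$ jumps across.

The formula for the value, first obtained in \cite{ACgame}, now follows.

\begin{proposition}\label{game}
$V(x)=v(x)$.
\end{proposition}

\hd{Proof:} Fix a strategy and $T\ge T_0$. For a function $p$, let $\psi_p$ have
derivative $(p/(2s_1),-p/(2s_2))$. Let $\tau$ be the time produced by $\psi_p$ when
$p$ is constantly equal to the mass of $\nu$. The path $\psi=\psi_{p_\tau}$ agrees
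with that path on $[0,\tau]$, so it produces the same $\tau$. By \eqref{fub},
\[
\Lambda(\psi^1-\psi^2,\tau)=\frac1{4s}\int_0^Tp_\tau^2\,dt=\Ir(T,\psi).
\]
Lemma \ref{low} shows that the payoff is at least $\underline v(T)$. Letting
$T\to\iy$ gives $V(x)\ge v(x)$.

For the converse we may assume $Q(r)\le0$. Given a constant barrier $\beta$, use
the strategy that reflects $x+yt+\psi^1-\psi^2$ in $[0,\beta]$ (see \cite{KLRS}).
Under it $\ph\in[0,\beta]$, $\zeta$ grows only when $\ph=0$, and $\vr$, after an
initial jump $(x-\beta)^+$, grows only when $\ph=\beta$. If $\Ir(T,\psi)<\iy$, then
$g=\psi^1-\psi^2$ satisfies $s\int_0^T\dot g^2dt\le\Ir(T,\psi)$ by Cauchy--Schwarz.
So by \eqref{hj}--\eqref{chain} the payoff is at most $\overline v(T,\beta)$. If
$\beta_0>0$, take $\beta=\beta_0$, for which $\overline v=v(x)$. If $\beta_0=0$,
then $Q(r)=0$, and we use the barrier $2^{-k}\del$ during $[k,k+1)$, with $\del$
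small. This interval contributes at most $r\ph(k-)+h(2^{-k}\del)$, where
$\ph(0-)=x$. The total is at most $rx+C\del=v(x)+C\del$. \qed

\section{Lower bound}\label{s4}

\begin{theorem}\label{tlow}
For $T>T_0$, $\ \liminf_nV^n(T)\ge\underline v(T)$.
\end{theorem}

Fix $T\ge T_0$ and admissible controls $U^n$, and let $\nu$ be as in Lemma
\ref{low}. That lemma bounds $H^n_T$ in terms of $\Lambda(\xi^n,\tau^n)$, where
$\tau^n=\tau[\ph^n]$. We compare this with its analogue for the random walks,
\[
\Lambda^n=\Lambda(\vartheta\cdot\Sigma^n,\hat\tau^n),\qquad
\hat\tau^n=(T-T_0+1)\w\max_j\frac{N^n_j(\tau^n)+1}{\la_jn}.
\]

\begin{lemma}\label{mart}
$b_n^{-2}\log\E e^{b_n^2\Lambda^n}\to0$, and
$\E e^{2b_n^2\Lambda^n}\le e^{Cb_n^2}$ for large $n$.
\end{lemma}

\hd{Proof of Theorem \ref{tlow}:} By \eqref{sand} and the continuity of
$\underline v$, it suffices to show, for $T$ and $U^n$ as above, that
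\begin{equation}\label{lb}
\liminf_nb_n^{-2}\log\E e^{b_n^2H^n_T}\ge\underline v(T).
\end{equation}
Exponential tightness, Cauchy--Schwarz and Lemma \ref{mart} give a compact set
$\calK$ with $\E[e^{b_n^2\Lambda^n};\Sigma^n\notin\calK]\le e^{-b_n^2}$ for large
$n$. Therefore
\[
b_n^{-2}\log\E[e^{b_n^2\Lambda^n};\Sigma^n\in\calK]\to0.
\]
So \eqref{lb} follows if, for each $\del>0$ and all large $n$,
\[
H^n_T\ge\underline v(T)+\Lambda^n-\del\qquad\text{on }\{\Sigma^n\in\calK\}.
\]
Suppose this fails along a sequence $\omega_n$. Since $\Lambda^n$ is bounded on
$\{\Sigma^n\in\calK\}$, so is $H^n_T(\omega_n)$, and a subsequence is regular.
Along it, Lemma \ref{reg} shows that $\hat\tau^n-\tau^n\to0$, and that $\xi^n$ and
$\vartheta\cdot\Sigma^n$ have the same continuous limit. Hence
$\Lambda(\xi^n,\tau^n)-\Lambda^n\to0$. This is a contradiction, because by the
definitions of $h$ and $r$ and by Lemma \ref{low},
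\[
H^n_T\ge\int_0^Th(\ph^n)\,dt+r\vr^n(T)\ge\underline v(T)+\Lambda(\xi^n,\tau^n).
\]
\qed

\hd{Proof of Lemma \ref{mart}:} Let $\calG_t$ be generated by the $\eta_j(l)$ with
$l\le\la_jnt$, and $\calG_{t-}$ by those with $l<\la_jnt$. We first check that
$\hat\tau^n$ is a $(\calG_t)$-stopping time. In case (A) it is deterministic. In
general this is the usual multiparameter stopping time property (compare
\cite{BW}), which holds for the following reason.

Between two jumps of $N^n$, the control is a measurable function of time and of the
jumps seen so far. The next jump is therefore a measurable function of the earlier
jumps and of the variables $\eta_j(N^n_j+1)$ currently running. By induction on the
jumps, the evolution of the system is $\calG_t$-measurable up to the first time at
which $N^n_j+1>\la_jnt$ for some $j$. For $t<T-T_0+1$, the event
$\{\hat\tau^n\le t\}$ says that $\tau^n$ comes strictly before that time. So it
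belongs to $\calG_t$.

Write $p=p_{\hat\tau^n}$, and let $p_{j,l}$ be the average of $p$ over
$[(l-1)/(\la_jn),\,l/(\la_jn)]$. The restriction of $p$ to $[0,t]$ is a function of
$\hat\tau^n\w t$. Hence $p_{j,l}$ is $\calG_{t-}$-measurable for $t=l/(\la_jn)$.
For $m\in\{1,2\}$ let $z_{j,l}=m\vartheta_jp_{j,l}/\ka$. By \eqref{fub},
\[
mb_n^2\int\vartheta\cdot\Sigma^n(\hat\tau^n+u)\,\nu(du)
=\sum_{j,l}z_{j,l}(\eta_j(l)-1).
\]
The sum has $O(n)$ terms, and $|z_{j,l}|\le C/\ka$. By Assumption \ref{a},
\[
\ell_j(z):=\log\E e^{z(\eta_j(1)-1)}=\sigma_j^2z^2/2+O(|z|^3)\qquad(z\to0).
\]
Revealing the variables in the order of $l/(\la_jn)$ gives
\[
\E\exp\sum_{j,l}\big[z_{j,l}(\eta_j(l)-1)-\ell_j(z_{j,l})\big]=1.
\]
Since $p$ is monotone and bounded by $r$, we have
$\sum_lp_{j,l}^2=\la_jn\int p^2dt+O(1)$. So by \eqref{s}, uniformly in $\omega$,
\[
\sum_{j,l}\ell_j(z_{j,l})=b_n^2\Big[\frac{m^2}{4s}\int p^2dt+o(1)\Big].
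\]
The choice $m=1$ gives the first claim. The choice $m=2$ gives the second, because
$\int p^2dt\le r^2(T+1)$. \qed

\section{A nearly optimal policy}\label{s5}

Let $Q(r)\le0$ and $T>0$. Fix $0<\eps<\min_iD_i$, put $a_i=D_i-\eps$, and let
$\beta$ be a barrier with $\beta(T)\le\theta\cdot a$. Extend $\beta$ by a constant
after $T$. The policy $U^n(\eps,\beta)$ is that of \cite{ASh} and \cite{AC}, except
that the rejection level may move.

\emph{Rejections.} A class-$i^*$ customer who arrives at time $t$ is rejected if
$\ph^n(t-)\ge\beta(t)$. This is an \emph{overload} rejection. Any other customer is
rejected only if its buffer has no room. This is a \emph{forced} rejection.

\emph{Service.} Let $\calL$ be the largest $i$ with $\tilde X^n_i<a_i$, and let
$\calL=I$ if there is none. The nonempty classes other than $\calL$ share the whole
server in proportion to their $\rho_i$. Class $\calL$ receives the whole server if
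it is the only nonempty class.

The policy is admissible and work conserving, and
\begin{equation}\label{prio}
B^n_i\ge\frac{\rho_i}{1-\rho_\calL}\ge\rho_i+\min_k\rho_k^2
\qquad\text{if }i\ne\calL\text{ and }X^n_i>0.
\end{equation}

\begin{theorem}\label{tup}
There is $C_0$, depending only on $T$ and the model data, such that
\[
\limsup_nJ^n(T,U^n(\eps,\beta))\le\overline v(T,\beta)+C_0\eps.
\]
\end{theorem}

We need two lemmas. The first does not assume $Q(r)\le0$, and is proved in the
Appendix. It applies to our policy for large $n$, with
$w_0=\beta(0)\w\frac12\min_i\theta_iD_i$.

\begin{lemma}\label{tail}
Let $w_0>0$. Suppose that the controls are work conserving and reject only arriving
customers, at times when $\ph^n(t-)\ge w_0$. Then
$\E e^{2b_n^2H^n_T}\le e^{Cb_n^2}$ for large $n$.
\end{lemma}

\begin{lemma}\label{path}
Under $U^n(\eps,\beta)$, along every regular sequence whose limit has
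$\Jr(\psi)<\iy$,
\[
\limsup_nH^n_T\le\overline v(T,\beta)+C_0\eps+\Jr(\psi),
\]
where $C_0$ depends only on $T$ and the model data.
\end{lemma}

\hd{Proof of Theorem \ref{tup}:} This is the covering argument of Varadhan's lemma
\cite{DZ}. Write $v^*=\overline v(T,\beta)+C_0\eps\ge0$, and fix $K,\del>0$. Each
$\psi$ with $\Jr(\psi)\le2K$ is the center of an open ball $O$ such that, for large
$n$,
\[
H^n_T\le v^*+\Jr(\psi)+\del\qquad\text{on }\{\Sigma^n\in O,\ H^n_T\le K\}.
\]
Otherwise a diagonal choice would give a regular sequence that violates Lemma
\ref{path}. By lower semicontinuity we may shrink $O$ so that
$\Jr\ge\Jr(\psi)-\del$ on its closure. Finitely many of these balls cover
$\{\Jr\le2K\}$.

We split $\E e^{b_n^2H^n_T}$ accordingly. On $\{H^n_T\le K\}$, by Proposition
\ref{mdp}, each ball contributes at most $e^{b_n^2(v^*+3\del)}$ for large $n$, and
the complement of their union at most $e^{b_n^2(\del-K)}$. The event $\{H^n_T>K\}$
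contributes at most $e^{b_n^2(C-K)}$ by Lemma \ref{tail}. Let $K\to\iy$ and
$\del\to0$, and use \eqref{sand}. \qed

\hd{Proof of Lemma \ref{path}:} All processes are evaluated at $\omega_n$. The
terms $o(1)$ are uniform in the time variables, and the constants $C$ depend only
on $T$ and the model data. Let $g=\vartheta\cdot\psi$ and $\del_n=\ka^{-1/2}$. Note
that $\vr^n(T)$ is bounded, and hence so is $\zeta^n(T)$, by \eqref{dyn}.

\hd{Step 1 (The drift estimate).} By Lemma \ref{reg}, $\xi^n$ and $M^n_j$ converge
uniformly to continuous functions. Their increments over $[u,t]\subset[0,T]$ are
therefore at most $o(1)+\ka^{1/2}(t-u)$ in absolute value. It follows that, for
some $c_0>0$ depending only on the model data,
\begin{equation}\label{drift}
Y(t)-Y(u)\le o(1)-c_0\ka(t-u)
\end{equation}
in each of two situations.
\begin{itemize}
\item $Y=\ph^n$, and $\ph^n>\beta$ on $(u,t)$. The server is busy and every
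class-$i^*$ arrival in $(u,t]$ is rejected, so \eqref{dyn} and \eqref{arr} apply.
\item $Y=\tilde X^n_i$, and on $(u,t)$ class $i$ is nonempty and different from
$\calL$. Here \eqref{bal} and \eqref{prio} apply.
\end{itemize}
Suppose that $u_0\le t$ and $L$ are such that the relevant situation occurs
whenever $u\in[u_0,t]$ and $Y>L$ on $(u,t)$. Then
\begin{equation}\label{fast}
Y(t)\le\max\{L,\ Y(u_0)-c_0\ka(t-u_0)\}+o(1).
\end{equation}
To see this, apply \eqref{drift} with the least such $u$. Either $u=u_0$, or
$Y(u)\le L+o(1)$ because the jumps of $Y$ are $o(1)$.

\hd{Step 2 (Workload and forced rejections).} As $\beta$ is nondecreasing,
\eqref{fast} applies to $\ph^n$ with $u_0=0$ and $L=\beta(t)$. Thus
\begin{equation}\label{work}
\ph^n(t)\le\max\{\beta(t),\ D-c_0\ka t\}+o(1).
\end{equation}
In particular $\ph^n\le\theta\cdot a+o(1)$ from time
$t_n=\eps\sum_i\theta_i/(c_0\ka)$ on. At such times, for large $n$, a class with
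$\tilde X^n_i>D_i-\eps/2$ cannot be $\calL$. If it were, we would have
$\tilde X^n_k\ge a_k$ for all $k$, and so $\ph^n\ge\theta\cdot a+\theta_i\eps/2$.

Hence \eqref{fast} applies to $\tilde X^n_i$ with $u_0=t_n$ and $L=D_i-\eps/2$. It
shows that no buffer is full after time $t_n+\eps/(c_0\ka)$. By \eqref{arr}, the
scaled number of arrivals before that time is at most $C\eps+o(1)$. Consequently
forced rejections cost at most $C\eps+o(1)$.

\hd{Step 3 (Holding cost).} Every class $k>\calL$ has $\tilde X^n_k\ge D_k-\eps$.
By the formula for $\gamma$, this implies
$\tilde X^n_\calL\le\gamma_\calL(\ph^n)+C\eps$. For $t\ge\del_n$, let $m(t)$ be the
maximum of $\ph^n$ on $[t-\del_n,t]$. Since $\gamma_i$ is nondecreasing,
\eqref{fast} applies to $\tilde X^n_i$ with $u_0=t-\del_n$ and
$L=\gamma_i(m(t))+C\eps$. As $\ka\del_n\to\iy$, we obtain
\[
\bar h\cdot\tilde X^n(t)\le h(m(t))+C\eps+o(1).
\]
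By \eqref{dyn}, $m(t)\le\ph^n(t)+\vr^n(t)-\vr^n(t-\del_n)+o(1)$. The integral of
$\vr^n(t)-\vr^n(t-\del_n)$ over $[\del_n,T]$ is at most $\del_n\vr^n(T)=o(1)$.
Since $h$ is Lipschitz,
\begin{equation}\label{hold}
\int_0^T\bar h\cdot\tilde X^n\,dt\le\int_0^Th(\ph^n)\,dt+C\eps+o(1).
\end{equation}

\hd{Step 4 (Total cost).} Take $\del$ and $F$ as in Lemma \ref{up}, and apply
\eqref{chain} to
\[
f=x+yt+g+\zeta^n-\vr^n=\ph^n+o(1).
\]
The derivatives of $F$ are uniformly continuous on compact sets. Since $\zeta^n$
grows only when $\ph^n=0$, we have $\int F_w\,d\zeta^n=o(1)$. At overload
rejections $F_w=r-o(1)$, and these rejections cost exactly $r$ per unit of work.
Together with Step 2, this gives
\[
\bar r\cdot\tilde R^n(T)\le\int_{[0,T]}F_w\,d\vr^n+C\eps+o(1).
\]
For $t\ge\del_n$, \eqref{work} shows that $f$ and $\ph^n$ are within $o(1)$ of
$\ph^n\w\beta$. Hence \eqref{hj} yields
\[
\int_0^T[F_t+Q(F_w)+h(\ph^n)]\,dt\le\int_0^Te_\beta\,dt+o(1).
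\]
Finally, $s\int_0^T\dot g^2dt\le\Jr(\psi)$ by \eqref{s} and Cauchy--Schwarz.
Combining these bounds with \eqref{init}, \eqref{chain} and \eqref{hold},
\[
H^n_T\le\overline v(T,\beta)+r\del+\Jr(\psi)+C\eps+o(1).
\]
Let $n\to\iy$ and then $\del\to0$. \qed

\hd{Proof of Theorem \ref{main}:} The lower bounds follow from Theorem \ref{tlow}
and Proposition \ref{game}. It remains to prove the upper bounds, and we do so for
every $T>0$.

\emph{Case} (A). If $\beta_0>0$, take the constant barrier
$\beta=\beta_0\w\theta\cdot a$. Then $e_\beta=0$ and
\[
\overline v(T,\beta)\le v(x)+r(\beta_0-\beta)\le v(x)+C\eps.
\]
If $\beta_0=0$, then $Q(r)=0$ and $x=0$. Take $\beta=\eps$, for which
$\overline v(T,\beta)=Th(\eps)$. In both situations, apply Theorem \ref{tup} and
let $\eps\to0$.

\emph{Case} (B). Here $d:=r+2sy>0$, so $r-\pi\ge d$ on $[0,\bar w]$. Also
$h(\beta_0)=-Q(r)<sy^2$. We may therefore fix $\del>0$ with $\beta_0+\del<x$ and
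$\beta_0+\del\le\bar w$. Let $c_2=h_1\mu_1/d$ and
\[
\beta(t)=\beta_0+\del e^{c_2(t-T)}.
\]
This is a barrier, and $\beta(T)\le\theta\cdot a$ for small $\eps$. Moreover
$e_\beta=0$, because
\[
(r-\pi(\beta))\dot\beta\ge h_1\mu_1(\beta-\beta_0)\ge h(\beta)-h(\beta_0)
=Q(r)+h(\beta).
\]
Consequently
\[
\overline v(T,\beta)=v(x)-\int_{\beta_0}^{\beta(0)}(r-\pi(w))\,dw
\le v(x)-d\del\,e^{-c_2T}.
\]
Apply Theorem \ref{tup}, let $\eps\to0$, and set $c_1=d\del$.

\emph{Case} (C). Apply Lemma \ref{tail} to a static priority rule that rejects only
when a buffer is full. By \eqref{sand}, its cost is bounded in $n$. \qed

For $\beta_0>0$, the policy used in case (A) is the stationary policy of \cite{AC},
with $\eps=3\eps_0$ in the notation there. So that policy is asymptotically optimal
in case (A) as $\eps\to0$. In case (B), Theorems \ref{tlow} and \ref{tup} show that
its asymptotic cost exceeds the optimum by at most $rDe^{1-T/T_0}+C\eps$.

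\appendix
\section{Appendix}

The supremum norm of the noise does not control the rejections, since a path that
swings repeatedly across the buffer forces rejections at every swing. We use
instead the variation of a uniform approximation to the noise.

\subsection{A path of small variation near a random walk}

The approximation below is the play operator, familiar from the theory of truncated
variation \cite{GL}.

\begin{lemma}\label{play}
Fix a stream $j$ and $\del>0$. There is a continuous process $g^n_j$, a function of
$\Sigma^n_j$ alone, with $|g^n_j-\Sigma^n_j|\le\del$ and the following property.
For every $K>0$ there is $C$ such that, for large $n$,
\[
\E\exp\big(Kb_n^2\,\TV(g^n_j;[0,K])\big)\le e^{Cb_n^2}.
\]
\end{lemma}

\hd{Proof:} Let $\Delta_l=(\eta_j(l)-1)/(b_n\sqrt n)$ and $Y_0=0$, and let $Y_l$ be
the point of $[-\del,\del]$ nearest to $Y_{l-1}+\Delta_l$. Put
$g^n_j=\Sigma^n_j-Y_l$ at time $l/(\la_jn)$, and interpolate linearly. Let
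$f(z)=z^2/(2\del)$ for $|z|\le\del$, and $f(z)=|z|-\del/2$ otherwise. The $l$th
step of $g^n_j$ has size
\[
|Y_{l-1}+\Delta_l-Y_l|=f(Y_{l-1}+\Delta_l)-f(Y_l).
\]
Since $f\ge0=f(Y_0)$, the variation over the first $m$ steps is at most
$\sum_{l\le m}d_l$, where $d_l=f(Y_{l-1}+\Delta_l)-f(Y_{l-1})$. We have
$|d_l|\le|\Delta_l|$ and $d_l\le f'(Y_{l-1})\Delta_l+\Delta_l^2/(2\del)$. Put
$z=Kb_n^2$. By Assumption \ref{a} and the inequality $e^u\le1+u+u^2e^{|u|}$, for
large $n$,
\[
\E[e^{zd_l}\mid\Delta_1,\dots,\Delta_{l-1}]
\le1+\frac z{2\del}\E\Delta_l^2+z^2\,\E[\Delta_l^2e^{z|\Delta_l|}]
\le1+\frac{Cb_n^2}n.
\]
There are $O(n)$ steps in $[0,K]$, and the claim follows. \qed

\subsection{Proof of Lemma \ref{tail}}

Since $H^n_T\le C+C\vr^n(T)$, only the rejections matter. Let $Z=\sum_iA^n_i(T)$.
Chernoff's bound gives
$\PP(A^n_i(T)\ge m)\le e^{\la^n_iT}(\E e^{-\eta_{i,1}(1)})^m$. So there are
$K_0,c>0$ such that $\PP(Z\ge m)\le e^{-cm}$ for $m\ge K_0n$. As
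$b_n^2\vr^n(T)\le CZ/\ka$ and $\ka\to\iy$, the event $\{Z>K_0n\}$ contributes at
most $e^{Cb_n^2}$ to $\E e^{2b_n^2H^n_T}$. On its complement, \eqref{bal0} shows
that all the $\Theta^n_j(T)$ are bounded by a constant $K_1$.

For large $n$, every rejection occurs inside a busy period, after its start.
Consider a busy period that starts at time $u$, and let $t$ be its last rejection
time in $[0,T]$. Multiply \eqref{bal} by $\theta^n_i$ and sum over $i$. The
integrals over $[u,t]$ cancel by work conservation, and $\ph^n(t)\ge w_0-o(1)$.
Hence
\[
\theta^n\cdot(\tilde R^n(t)-\tilde R^n(u))\le\ph^n(u)-w_0+C(t-u)
+C\sum_j|M^n_j(t)-M^n_j(u)|+o(1),
\]
where the $o(1)$ is deterministic. Here $\ph^n(u)=o(1)$ unless $u=0$. With $g^n_j$
from Lemma \ref{play},
\[
|M^n_j(t)-M^n_j(u)|\le2\del+\TV\big(g^n_j;[\Theta^n_j(u),\Theta^n_j(t)]\big).
\]
Choose $\del$ so small that $-w_0$ absorbs the terms $2\del$ and $o(1)$ for large
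$n$. Summing over the busy periods then gives
\[
\vr^n(T)\le C+C\sum_j\TV(g^n_j;[0,K_1])\qquad\text{on }\{Z\le K_0n\}.
\]
The $g^n_j$ are independent, so Lemma \ref{play} completes the proof. \qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{AB} R. Atar and A. Biswas. Control of the multiclass $G/G/1$ queue in the
moderate deviation regime. \emph{Ann. Appl. Probab.} 24:2033--2069, 2014.

\bibitem{ACgame} R. Atar and A. Cohen. A differential game for a multiclass
queueing model in the moderate-deviation heavy-traffic regime. \emph{Math. Oper.
Res.} 41, 2016. arXiv:1412.6773.

\bibitem{AC} R. Atar and A. Cohen. Asymptotically optimal control for a multiclass
queueing model in the moderate deviation heavy traffic regime. \emph{Ann. Appl.
Probab.} 27:2862--2906, 2017. Statements and numbering are quoted from
arXiv:1510.04127.

\bibitem{AS} R. Atar and S. Saha. Optimality of the generalized $c\mu$ rule in the
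moderate deviation regime. arXiv:1512.00620.

\bibitem{ASh} R. Atar and M. Shifrin. An asymptotic optimality result for the
multiclass queue with finite buffers in heavy traffic. \emph{Stoch. Syst.}
4:556--603, 2014.

\bibitem{BW} S. L. Bell and R. J. Williams. Dynamic scheduling of a system with two
parallel servers in heavy traffic with resource pooling: asymptotic optimality of a
threshold policy. \emph{Ann. Appl. Probab.} 11:608--649, 2001.

\bibitem{B} A. Biswas. Risk-sensitive control for the multi-class many server queue
in the moderate deviation regime. arXiv:1208.1179.

\bibitem{BM} A. A. Borovkov and A. A. Mogul'skii. Moderately large deviation
principles for trajectories of random walks and processes with independent
increments. \emph{Theory Probab. Appl.} 58:562--581, 2014.

\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and
Applications}. Springer, second edition, 1998.

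\bibitem{GL} R. Ghomrasni and R. {\L}ochowski. The play operator, the truncated
variation and the generalisation of the Jordan decomposition. arXiv:1311.6405.

\bibitem{KLRS} {\L}. Kruk, J. Lehoczky, K. Ramanan and S. Shreve. An explicit
formula for the Skorokhod map on $[0,a]$. \emph{Ann. Probab.} 35:1740--1768, 2007.

\bibitem{Man} O. L. Mangasarian. Sufficient conditions for the optimal control of
nonlinear systems. \emph{SIAM J. Control} 4:139--152, 1966.

\bibitem{Mog} A. A. Mogul'skii. Large deviations for trajectories of
multi-dimensional random walks. \emph{Theory Probab. Appl.} 21:300--315, 1976.

\end{thebibliography}
\end{document}
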